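\documentclass{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Short constructions of totally odd subdivisions in Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Echeverr\'ia, Jim\'enez, Mishra, Pastine, Quiroz and Y\'epez (2025) proved two theorems on totally odd subdivisions in Kneser graphs. One says that each Kneser graph $G$ contains such a subdivision of $K_{\chi(G)}$. The other says that, for each $s\ge 8$, arbitrarily large complete graphs occur in this way in Kneser graphs of chromatic number $s$. We derive both theorems from one elementary description of an odd path between two vertices. Each proof takes a few paragraphs and uses a single construction for all values of the parameters. Our proof of the second theorem works for all $s\ge 3$, which is best possible.
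\end{abstract}

\section{Introduction}

\noindent
We consider only finite simple graphs.

In 1943, Hadwiger~\cite{Hadwiger} conjectured that $K_{\chi(G)}$ is a minor of every graph $G$. Gerards and Seymour (see~\cite{JT95}) later put forward a stronger statement which takes parities into account, the Odd Hadwiger Conjecture.

\begin{conjecture}[Gerards and Seymour]\label{conj:odd}
For every graph $G$, the complete graph $K_{\chi(G)}$ is an odd minor of $G$.
\end{conjecture}

This was disproved by K\"uhn, Sauermann, Steiner and Wigderson~\cite{KSSW}, and a counterexample to Hadwiger's conjecture itself appears in the recent preprint~\cite{OpenAI}. Some natural classes of graphs, however, satisfy much more than Conjecture~\ref{conj:odd} asks. A \emph{totally odd subdivision} of $K_t$ consists of $t$ vertices, the \emph{terminals}, and a path of odd length between each two of them, such that no inner vertex of a path is a terminal or lies on another path. A graph containing such a subdivision has $K_t$ as an odd minor.

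The Kneser graphs\footnote{For $n\ge k\ge 1$, the vertices of the \emph{Kneser graph} $KG(n,k)$ are the $k$-subsets of a ground set of size $n$, and two of them are adjacent when they are disjoint.} form one such class. Lov\'asz~\cite{Lovasz} proved that
\begin{equation}\label{eq:chi}
\chi(KG(2k+r,k))=r+2\qquad\text{for all } k\ge 1 \text{ and } r\ge 0.
\end{equation}
Simonyi and Zsb\'an~\cite{SZ} found a totally odd subdivision of $K_{r+2}$ in this graph when $k$ is large in terms of $r$, and Steiner~\cite{Steiner} established Conjecture~\ref{conj:odd} for all Kneser graphs. Echeverr\'ia, Jim\'enez, Mishra, Pastine, Quiroz and Y\'epez~\cite{EJMPQY} then obtained the next two theorems as their main results, the first one for $s\ge 8$. Our purpose is to give short proofs of both.

\begin{theorem}\label{theo:large}
Given integers $s\ge 3$ and $t\ge 1$, some Kneser graph of chromatic number $s$ contains a totally odd subdivision of $K_t$.
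\end{theorem}

\begin{theorem}\label{theo:chi}
If $G$ is a Kneser graph, then there is a totally odd subdivision of $K_{\chi(G)}$ in $G$.
\end{theorem}

The condition $s\ge 3$ cannot be relaxed, since a totally odd subdivision of $K_3$ is an odd cycle. For $s\ge 5$, Theorem~\ref{theo:large} can also be extracted from the counting argument of~\cite{SZ}, where it is remarked that the method allows extra terminals. In~\cite{EJMPQY} it is deduced from an explicit subdivision of $K_{\lceil (k+r)/8\rceil}$ in $KG(2k+r,k)$, built for $k\ge 13$ and $r\ge 6$ with $2r$ dividing $k-1$. We recover this bound as well: for all $k,r\ge 1$, our two constructions give a complete graph of order $\max\{\lceil k/2\rceil,r+2\}\ge (k+r)/3$.

The proof of Theorem~\ref{theo:chi} in~\cite{EJMPQY} relies on a theorem of Thomassen~\cite{Thomassen} and Zang~\cite{Zang} for $r=2$. It then treats separately the ranges $r<k$, $r\ge k\ge 4$, $r\ge k=3$ and $k=2$, each with further subcases. Our proof has no cases, and~\eqref{eq:chi} is the only outside result used in this paper.

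Several ingredients come from earlier work. As in both~\cite{SZ} and~\cite{EJMPQY}, we keep the paths disjoint by making each inner vertex reveal the ends of its path. In Section~\ref{sec:large} we borrow from~\cite{EJMPQY} the shape of the terminals and the idea of marking a path at two places of the ground set, which is a version of their isles and gaps. In Section~\ref{sec:chi} we use intervals as terminals, as in~\cite{SZ}, together with one terminal adjacent to all the others, as in~\cite{EJMPQY}. Our paths are of the standard kind used to compute distances in Kneser graphs (see, e.g.,~\cite{VPV}). The main new observation is that, between two intervals, such a path needs no marking: each of its inner vertices already displays one of the two set differences of its ends.

Section~\ref{sec:paths} describes the paths. Theorem~\ref{theo:large} is proved in Section~\ref{sec:large}, and Theorem~\ref{theo:chi} in Section~\ref{sec:chi}. These last two sections are independent of each other.

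Throughout, $[a,b]$ denotes the set of integers $x$ with $a\le x\le b$, which may be empty, and $[n]$ stands for $[1,n]$.

\section{Odd paths in Kneser graphs}\label{sec:paths}

\noindent
To join two vertices, we exchange their common elements for unused ones, one at a time.

\begin{lemma}\label{lem:path}
Let $X,X'$ be distinct vertices of a Kneser graph, let $M=X\cap X'$ and $m=|M|$, and let $Y$ be a set of more than $m$ ground elements outside $X\cup X'$. Fix linear orders on $M$ and on $Y$. For $0\le p\le m$, obtain
\begin{itemize}
\item $B_p$ from $X$, by replacing the first $p$ elements of $M$ with the first $p$ elements of $Y$;
\item $C_p$ from $X'$, by replacing the last $p$ elements of $M$ with the last $p$ elements of $Y$.
\end{itemize}
Then
$$X=B_0,\ C_m,\ B_1,\ C_{m-1},\ \dots,\ B_m,\ C_0=X'$$
is a path of length $2m+1$.
\end{lemma}

\begin{proof}
Two consecutive terms are sets $B_p$ and $C_q$ with $p+q\in\{m,m+1\}$, and a common element would have to lie in $M$ or in $Y$. There is none in $M$ since $p+q\ge |M|$, and none in $Y$ since $p+q\le |Y|$. So consecutive terms are adjacent. All terms are distinct, because $|B_p\cap Y|=|C_p\cap Y|=p$, while the non-empty set $X\setminus X'$ is contained in every $B_p$ and in no $C_q$.
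\end{proof}

The inner vertices of this path are the sets $B_p$ and $C_p$ with $1\le p\le m$. We call them its \emph{$B$-vertices} and \emph{$C$-vertices}.

\section{Proof of Theorem~\ref{theo:large}}\label{sec:large}

\noindent
For $s\ge 3$, the graph $KG(2k+s-2,k)$ has chromatic number $s$ by~\eqref{eq:chi}, and it has $KG(2k+1,k)$ as a subgraph. Hence Theorem~\ref{theo:large} follows from the next statement with $k=2t$.

\begin{theorem}\label{theo:half}
For every $k\ge 1$, the graph $KG(2k+1,k)$ contains a totally odd subdivision of $K_{\lceil k/2\rceil}$.
\end{theorem}

\begin{proof}
Let the ground set consist of $I=[0,k+1]$ and a linearly ordered set $A$ of $k-1$ further elements. The terminals are the sets
$$X_i=A\cup\{i\},\qquad i\in[k] \text{ odd}.$$
For two such indices $i<j$, put $U=I\setminus\{i-1,i,j,j+1\}$. Let $P_{ij}$ be the odd $(X_i,X_j)$-path given by Lemma~\ref{lem:path} for $M=A$ and the $k$-set $Y=I\setminus\{i,j\}$, ordered as follows: first $j+1$, then $U$ in increasing order, and finally $i-1$. Its inner vertices are, for $1\le p\le k-1$,
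\begin{align*}
B_p&=\{i,j+1\}\cup\{\text{the $p-1$ smallest elements of $U$}\}\cup\{\text{the last $k-1-p$ elements of $A$}\},\\
C_p&=\{i-1,j\}\cup\{\text{the $p-1$ largest elements of $U$}\}\cup\{\text{the first $k-1-p$ elements of $A$}\}.
\end{align*}
None of these contains $A$, so none is a terminal.

The positive integers $x\in I$ with $x\in B_p$ and $x-1\notin B_p$ are exactly $i$ and $j+1$. Indeed, $i-1$ and $j$ are not in $B_p$, whereas for a positive $x\in B_p\cap U$ the number $x-1$ lies in $U\cup\{i,j+1\}$, and hence in $B_p$. Symmetrically, the non-maximal elements $x$ of $I$ with $x\in C_p$ and $x+1\notin C_p$ are exactly $i-1$ and $j$. So two different paths never share a $B$-vertex, and never share a $C$-vertex.

Finally, suppose that the vertex $B_p$ of $P_{ij}$ equals the vertex $C_q$ of $P_{h\ell}$. Its intersection with $A$ is both a proper final segment and a proper initial segment of $A$, so it is empty and $p=q=k-1$. The equality now reads $I\setminus\{i-1,j\}=I\setminus\{h,\ell+1\}$. This gives $i-1=h$, which is impossible as $i$ and $h$ are odd.
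\end{proof}

Although we do not need it, we note that for $k\ge 3$ and $r\ge 2$ the same construction gives a totally odd subdivision of $K_{k+r-2}$ in $KG(2k+r,k)$. Take $I=[0,k+r]$ and use all indices $i\in[k+r-2]$. Only the last step changes. Now each $U$ has at least $k-1$ elements, the largest being $k+r$, so $k+r$ belongs to every set $C_{k-1}$ and to no set $B_{k-1}$.

\section{Proof of Theorem~\ref{theo:chi}}\label{sec:chi}

\noindent
The graph $KG(n,k)$ has no edges when $n<2k$, so we may take the ground set to be $[2k+r]$ with $r\ge 0$. By~\eqref{eq:chi}, we need $r+2$ terminals. We take the intervals
$$X_i=[i,i+k-1]\quad\text{for } i\in[r+1],\qquad\text{and}\qquad Y=[k+r+1,2k+r].$$
Each $X_i$ is disjoint from $Y$, and we join the two by an edge. For $i<j$, we join $X_i$ to $X_j$ by the odd path that Lemma~\ref{lem:path} gives for $M=X_i\cap X_j=[j,i+k-1]$ and this same set $Y$, both in their natural order. The lemma applies because $m=|M|<k=|Y|$. The inner vertices of the path are, for $1\le p\le m$,
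\begin{align*}
B_p&=[i,j-1]\cup[j+p,i+k-1]\cup\{\text{the first $p$ elements of $Y$}\},\\
C_p&=[j,i+k-1-p]\cup[i+k,j+k-1]\cup\{\text{the last $p$ elements of $Y$}\}.
\end{align*}

Since $1\le p<k$, a $B$-vertex contains the first element of $Y$ but not the last, and a $C$-vertex contains the last but not the first. A terminal contains both or neither. Hence terminals, $B$-vertices and $C$-vertices form three disjoint families.

Moreover, $j\notin B_p$, so the first maximal interval of $B_p\setminus Y$ is $[i,j-1]$. Likewise $i+k-1\notin C_p$, so the last maximal interval of $C_p\setminus Y$ is $[i+k,j+k-1]$. Thus every inner vertex determines $i$ and $j$, and lies on only one path. We have obtained a totally odd subdivision of $K_{r+2}$. \qed

\medskip

For example, in $KG(8,3)$ the terminals are $123$, $234$, $345$ and $678$. The last one is adjacent to the other three, which are joined by the paths
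$$123,478,136,248,167,234;\qquad 234,578,246,358,267,345;\qquad 123,458,126,345.$$

\end{document}
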